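\documentclass[12pt,reqno]{amsart}
\usepackage[vmargin=2cm,hmargin=2cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[The Ryan--Ward--Ward conjecture]{A disproof of the Ryan--Ward--Ward conjecture on the maximal height of a divisor of $x^n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $B(n)$ be the largest height of a divisor of $x^n-1$ in $\Z[x]$. In 2010, Ryan, Ward and Ward conjectured that for squarefree $n$ this maximum is attained by one of two polynomials: the product of the $\Phi_d$ with $d\mid n$ and $\mu(d)=1$, or the product of those with $\mu(d)=-1$. This holds if $n$ has at most two prime factors. We show that for every $t\ge 4$ it fails for infinitely many $n$ with exactly $t$ prime factors. For every $t\ge 5$ it fails by an unbounded factor.
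\end{abstract}

\maketitle

\section{Introduction}
The \emph{height} $H(f)$ of a polynomial $f$ is the maximum of the absolute values of its coefficients. Let $\Phi_n(x)=\sum_k a_n(k)x^k$ be the $n^{th}$ cyclotomic polynomial. Since
$$x^n-1=\prod_{d\mid n}\Phi_d(x)$$
and the factors are irreducible, the monic divisors of $x^n-1$ in $\Z[x]$ correspond to the sets of divisors of $n$. We are concerned with
$$B(n)=\max\{H(f): f\in\Z[x],\ f\mid x^n-1\}.$$

In 2007, Pomerance and Ryan \cite{PR} introduced this function and found the maximal order of $\log\log B(n)$. They also showed that $B(p^k)=1$ and $B(pq)=p$ for primes $p<q$. In 2009, Kaplan \cite{K2} determined $B(p^2q)$ and gave upper and lower bounds for $B(pqr)$. Upper bounds for almost all $n$ and for squarefree $n$ were obtained by Thompson \cite{T} and Bzd\k{e}ga \cite{B1}, respectively. Integers with two distinct prime factors were studied further by Decker and Moree \cite{DM} and by Wang \cite{W}.

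If $n$ is a product of $t$ distinct primes, then $x^n-1$ has $2^{2^t}$ monic divisors, and one would like to know which of them has the largest height. For $\eps=\pm1$ put
$$P_n^{\eps}(x)=\prod_{d\mid n,\ \mu(d)=\eps}\Phi_d(x),\qquad B^*(n)=\max\{H(P_n^+),H(P_n^-)\},$$
where $\mu$ is the M\"obius function. We call $P_n^+$ and $P_n^-$ the \emph{parity products}. Kaplan \cite[p.~2687]{K2} observed that for $t=3$ one of them always seems to be extremal. Ryan, Ward and Ward \cite[Conjecture 4.1]{RWW} proposed that this holds in general.

\begin{conjecture}[Ryan, Ward and Ward, 2010]
If $n$ is squarefree, then $B(n)=B^*(n)$.
\end{conjecture}

The conjecture is true for $t\le 2$ by \cite{PR}. The computations reported in \cite{RWW} confirm it for products of three primes below $150$ and for some products of four small primes. In this paper we disprove it.

\begin{theorem}\label{five}
Let $m$ be odd, squarefree and composite. There exists $\gamma(m)>0$ with the following property. For every sufficiently large prime $q\equiv1\pmod m$ there are infinitely many pairs of primes $r,s$ with $q<r<s$ such that $n=mqrs$ satisfies
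$$B(n)\ge \gamma(m)\,q\,B^*(n).$$
\end{theorem}

\begin{theorem}\label{four}
There exists an absolute constant $\delta>0$ with the following property. For every sufficiently large prime $p$ there are infinitely many triples of primes $q,r,s$ with $p<q<r<s$ such that $n=pqrs$ satisfies
$$B(n)\ge H(\Phi_qP_n^+)\ge(1+\delta)B^*(n).$$
\end{theorem}

\begin{corollary}
For every $t\ge4$ the conjecture fails for infinitely many squarefree $n$ with exactly $t$ prime factors. For every $t\ge5$ the ratio $B(n)/B^*(n)$ is unbounded on these $n$.
\end{corollary}
\begin{proof}
For $t=4$ use Theorem \ref{four}. For $t\ge5$ use Theorem \ref{five} with $m$ a product of $t-3$ distinct odd primes.
\end{proof}

The case $t=3$ remains open. Our counterexamples come from Dirichlet's theorem, and we do not exhibit a numerical one.

The main tool is Theorem \ref{limit}, an asymptotic formula for the height of an arbitrary divisor of $x^{Mrs}-1$ when $r$ and $s$ are large primes in suitable residue classes. Its proof starts by writing a coefficient as a truncated sum in which the largest prime enters only through its residue class and the point of truncation. For $\Phi_{pqr}$ such formulas are due to Kaplan \cite{K1} and to Zhao and Zhang \cite{ZZ}. Choosing rapidly growing primes so that several factors are large at the same point of the unit circle is a device used by Bzd\k{e}ga \cite{B2} to produce large cyclotomic coefficients. We choose them so that, at the relevant points, the parity products contain a factor that is small or omit a factor that is large.

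\section{Preliminaries}
We write $e(y)=\mathrm e^{2\pi\mathrm i y}$ and let $U_N$ be the group of $N^{th}$ roots of unity. For a power series $g$ we denote by $g^{\le y}$ the sum of its terms of degree at most $y$. We often use the identity
\begin{equation}\label{basic}
\Phi_{dq}(x)=\Phi_d(x^q)/\Phi_d(x)\qquad(q\text{ prime},\ q\nmid d).
\end{equation}

\begin{lemma}\label{simple}
Let $g$ be a rational function whose finite poles are simple and lie in $U_N$. For $z\in U_N$ put $R(z)=\lim_{x\to z}(1-x/z)g(x)$. Then the Taylor coefficients of $g$ are bounded, and for $y\ge0$ and real $\theta$ we have
$$g^{\le y}(ze(\theta))=R(z)\int_0^ye(\theta u)\,du+O_{g,N}(1+y|\theta|).$$
\end{lemma}
\begin{proof}
By partial fractions, the $k^{th}$ coefficient of $g$ is $\sum_{\zeta\in U_N}R(\zeta)\zeta^{-k}$ for all large $k$. Hence $g^{\le y}(z)=R(z)y+O(1)$, and the general case follows by partial summation.
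\end{proof}

For the rest of this section $M>1$ is a fixed squarefree integer.

\begin{definition}
A \emph{pattern} is a quadruple $(F_0,F_1,F_2,F_3)$ of monic divisors of $x^M-1$ in $\Z[x]$. Given distinct primes $r,s$ not dividing $M$, it defines the divisor
$$f=\prod_{\Phi_d\mid F_0}\Phi_d\prod_{\Phi_d\mid F_1}\Phi_{dr}\prod_{\Phi_d\mid F_2}\Phi_{ds}\prod_{\Phi_d\mid F_3}\Phi_{drs}$$
of $x^{Mrs}-1$. By \eqref{basic} we have $f(x)=g_1(x)g_2(x^r)g_3(x^s)g_4(x^{rs})$, where
$$g_1=\frac{F_0F_3}{F_1F_2},\qquad g_2=\frac{F_1}{F_3},\qquad g_3=\frac{F_2}{F_3},\qquad g_4=F_3.$$
For $\zeta\in U_M$ we put
$$R_1(\zeta)=\lim_{x\to\zeta}(1-x/\zeta)^2g_1(x),\qquad R_i(\zeta)=\lim_{x\to\zeta}(1-x/\zeta)g_i(x)\quad(i=2,3).$$
Writing $g_4=\sum_i\beta_ix^i$, we further put, for $0\le\tau\le M$,
\begin{equation}\label{defI}
I_\tau(z,\lambda)=\int_0^\tau g_4^{\le y}(z)e(\lambda y)\,dy=\sum_{i\le\tau}\beta_iz^i\int_i^\tau e(\lambda y)\,dy.
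\end{equation}
\end{definition}

Let $|z|=1$ and let $\lambda\ne0$ be real. The second expression in \eqref{defI} gives
\begin{equation}\label{Icrude}
|I_\tau(z,\lambda)|\le\frac1{\pi|\lambda|}\sum_i|\beta_i|.
\end{equation}
Since $g_4^{\le y}$ depends only on $\lfloor y\rfloor$, the first expression gives
\begin{equation}\label{Iint}
I_\tau(z,\lambda)=g_4^{\le\tau}(z)\,\frac{e(\lambda\tau)-1}{2\pi\mathrm i\lambda}\qquad\text{if }\lambda\in\Z\setminus\{0\}.
\end{equation}

\begin{definition}\label{weights}
A triple of integers $(\sigma,j,c)$ is \emph{admissible} if $\sigma\ge1$ and both $c$ and $\sigma+jc$ are coprime to $M$. Given such a triple and a pattern, we put, for $\zeta\in U_M$ and $\nu\in\frac1M\Z\setminus\{0\}$,
$$\zeta_2=\zeta^ce(\nu),\qquad \zeta_3=\zeta^\sigma\zeta_2^{\,j},\qquad
W_\tau(\zeta,\nu)=\frac{R_1(\zeta)R_2(\zeta_2)R_3(\zeta_3)}{\nu^2}\,I_\tau(\zeta_3^c,\sigma\nu).$$
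The series
$$S(\kappa,y,\tau)=\sum_{\zeta,\nu}W_\tau(\zeta,\nu)\,\zeta^{-\kappa}e(-\nu y)$$
converges absolutely and uniformly on $\Z/M\Z\times\mathbb R/M\Z\times[0,M]$. We put $\cH=\max|S|$.
\end{definition}

For fixed $\tau$ the numbers $W_\tau(\zeta,\nu)$ are Fourier coefficients of $S$, and so
\begin{equation}\label{single}
\cH\ge|W_\tau(\zeta,\nu)|\qquad\text{for all }\zeta,\nu,\tau.
\end{equation}

\begin{theorem}\label{limit}
Fix a pattern and an admissible triple. Let $r$ and $s$ be primes with
\begin{equation}\label{rs}
r>\sigma M,\qquad r\equiv c\pmod M,\qquad s>Mr,\qquad s\equiv\sigma+jr\pmod{Mr}.
\end{equation}
Then $4\pi^2H(f)/r^2\to\cH$ as $r\to\infty$, uniformly in $s$.
\end{theorem}

By Dirichlet's theorem there are infinitely many such $r$, and infinitely many such $s$ for each of them.

\begin{proof}
Implied constants may depend on $M$ and $\sigma$. We have $f(x)=G(x)D(x^s)$, where
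$$D(x)=g_3(x)g_4(x^r)=F_2(x)\frac{F_3(x^r)}{F_3(x)},\qquad G(x)=g_1(x)g_2(x^r)=F_0(x)\frac{F_1(x^r)}{F_1(x)}\cdot\frac1{D(x)}.$$
Thus $D$ divides $x^{Mr}-1$, and $G$ is a quotient of two divisors of $x^{Mr}-1$. Lemma \ref{simple}, applied to $g_3$, shows that $H(D)=O(1)$. It also shows that for $z\in U_M$, real $\lambda$ and $0\le\tau\le M$,
\begin{equation}\label{Dtrunc}
\begin{split}
D^{\le\tau r}(ze(\lambda/r))&=\sum_{i\le\tau}\beta_iz^{ir}e(\lambda i)\,g_3^{\le(\tau-i)r}(ze(\lambda/r))\\
&=rR_3(z)I_\tau(z^c,\lambda)+O(1+|\lambda|).
\end{split}
\end{equation}

The poles of $G$ are simple, so
$$G(x)=Q(x)+\sum_{\xi\in U_{Mr}}\frac{C_\xi}{1-x/\xi}$$
with a polynomial $Q$ of degree at most $Mr$. Each $\xi\in U_{Mr}$ can be written uniquely as $\xi=\zeta e(\nu/r)$ with $\zeta\in U_M$, $\nu\in\frac1M\Z$ and $|\nu|<r/(2M)$.

If $\nu\ne0$, then $\xi^r=\zeta_2$ and $\xi^s=\zeta_3e(\sigma\nu/r)$ by \eqref{rs}. Moreover $\xi\notin U_M$, and $\zeta$ is the element of $U_M$ nearest to $\xi$. Hence
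\begin{equation}\label{Cxi}
C_\xi=\frac{g_1(\xi)R_2(\zeta_2)}r=-\frac{rR_1(\zeta)R_2(\zeta_2)}{4\pi^2\nu^2}+O\Big(\frac1{|\nu|}\Big).
\end{equation}

If $\nu=0$, then $C_\zeta=O(1)$ unless $g_1$ has a double pole at $\zeta$. In that case $g_2$ has a simple zero at $\zeta^r$ and $C_\zeta=O(r)$. Also $F_3$ does not vanish at $\zeta$ or its conjugates, so $R_3(\zeta^s)=0$, and $D^{\le\tau r}(\zeta^s)=O(1)$ by \eqref{Dtrunc}. Since truncations of $D$ are always $O(r)$ on the unit circle, in both cases we obtain
\begin{equation}\label{nuzero}
C_\zeta D^{\le\tau r}(\zeta^s)=O(r).
\end{equation}

We have now seen that $\sum_\xi|C_\xi|=O(r)$. The coefficients of $g_1(x)g_2(x^r)$ of index at most $Mr$ are $O(r)$ as well, and therefore $H(Q)=O(r)$. As $\deg Q<s$, the polynomial $Q(x)D(x^s)$ has height $O(r)$.

Let $0\le k\le Mrs$ and $\tau=k/(rs)$. The $k^{th}$ coefficient of $f$ equals
$$\sum_{\xi\in U_{Mr}}C_\xi\,\xi^{-k}D^{\le\tau r}(\xi^s)+O(r).$$
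By \eqref{Dtrunc} and \eqref{Cxi}, a term with $\nu\ne0$ equals
$$-\frac{r^2}{4\pi^2}W_\tau(\zeta,\nu)\,\zeta^{-k}e(-\nu k/r)+O\Big(\frac r{|\nu|}\Big).$$
The terms with $\nu=0$ are covered by \eqref{nuzero}, and the part of $S$ with $|\nu|\ge r/(2M)$ is $O(1/r)$. Thus the $k^{th}$ coefficient of $f$ is
$$-\frac{r^2}{4\pi^2}\,S\Big(k,\frac kr,\frac k{rs}\Big)+O(r\log r).$$

As $k$ runs through $Mr$ consecutive integers, $\tau$ changes by less than $M/s$. Those $k$ that lie in a prescribed class modulo $M$ give values $k/r$ with spacing $M/r$ all around $\mathbb R/M\Z$. So the points $(k,k/r,k/(rs))$ become dense in the domain of $S$ as $r\to\infty$, and the result follows from the continuity of $S$.
\end{proof}

\section{Upper bounds for the parity products}\label{parity}
In this section $m>1$ is squarefree, $q>m$ is prime and $M=mq$. Implied constants depend only on $m$. We consider triples satisfying
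\begin{equation}\label{triple}
\sigma=m,\qquad q\mid j,\qquad \gcd(j,m)=1,\qquad\gcd(c,M)=1.
\end{equation}
Every such triple is admissible. The following notation is used from here on.

\medskip
\centerline{\bf Glossary}
\begin{center}
\begin{tabular}{rcl}
$\rho_N$ && $P_N^+/P_N^-=\prod_{d\mid N}\Phi_d^{\mu(d)}$\\
$\langle u\rangle$ && the residue of $u$ modulo $q$ in $(-q/2,q/2)$\\
inner term && a term $W_\tau(\zeta,\nu)$ with $\zeta\in U_m$\\
outer term && a term $W_\tau(\zeta,\nu)$ with $\zeta\notin U_m$\\
$\cH^\eps$ && the value of $\cH$ for the pattern of $P^\eps_{Mrs}$
\end{tabular}
\end{center}
\medskip

The pattern of $P^\eps_{Mrs}$ is $(P_M^\eps,P_M^{-\eps},P_M^{-\eps},P_M^\eps)$. For it we have
\begin{equation}\label{paritypattern}
g_1=\rho_M^{2\eps},\qquad g_2=g_3=\rho_M^{-\eps},\qquad g_4=P_M^\eps.
\end{equation}
From \eqref{basic} we obtain
\begin{equation}\label{down}
\rho_M(x)=\frac{\rho_m(x)^2}{\rho_m(x^q)},\qquad P_M^\eps(x)=\rho_m(x)^\eps\,P_m^{-\eps}(x^q).
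\end{equation}
In particular $H(P_M^\eps)=O(1)$ by Lemma \ref{simple}.

\begin{lemma}\label{res}
Let $\eps=\pm1$. Write $z\in U_M$ as $z=\eta e(u/M)$ with $\eta\in U_m$, $u\in\Z$ and $|u|<q/2$, and put $R=\lim_{x\to z}(1-x/z)\rho_M(x)^\eps$. Then
$$R\ll\frac q{1+u^2}.$$
If $\eta$ is a zero of $\rho_m^\eps$, then $R\ll u^2/q^3$.
\end{lemma}
\begin{proof}
If $u\ne0$, then \eqref{down} gives $R\ll|\rho_m(z)^\eps|^2/q$. The element of $U_m$ nearest to $z$ is $\eta$. Hence $\rho_m(z)^\eps\ll q/|u|$ in general, and $\rho_m(z)^\eps\ll|u|/q$ if $\eta$ is a zero. If $u=0$, then \eqref{down} gives $R\ll q$ when $\eta$ is a pole of $\rho_m^\eps$, and $R=0$ when it is a zero.
\end{proof}

\begin{lemma}\label{orders}
Assume \eqref{triple} and \eqref{paritypattern}, and suppose that $W_\tau(\zeta,\nu)\ne0$.
\begin{enumerate}
\item[\rm a)] If the term is inner, then $m\nu\in\Z$, and $\zeta_2,\zeta_3$ lie in $U_m$ and are zeros of $\rho_m^\eps$.
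\item[\rm b)] If the term is outer, then $\zeta_2^{\,j}$ lies in $U_m$ and is a zero of $\rho_m^{-\eps}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\zeta_3=\zeta^m\zeta_2^{\,j}$ with $\zeta^m\in U_q$ and $\zeta_2^{\,j}\in U_m$. Let $d$ be the order of $\zeta_2^{\,j}$. Then $\zeta_2$ has order $d$ or $dq$. The order of $\zeta_3$ is $d$ for an inner term and $dq$ for an outer term. Both $\zeta_2$ and $\zeta_3$ are poles of $\rho_M^{-\eps}$, so $\mu$ takes the value $\eps$ on both orders. Therefore the two orders coincide.

For an inner term this gives $\zeta_2,\zeta_3\in U_m$, $\mu(d)=\eps$ and $e(\nu)=\zeta_2\zeta^{-c}\in U_m$. For an outer term it gives $\mu(d)=-\eps$.
\end{proof}

Part b) is the reason for the choice \eqref{triple}. When $\zeta$ is close to $U_m$, which is where $R_1(\zeta)$ can be large, it forces $R_3(\zeta_3)$ to be small.

\begin{lemma}\label{upper}
Assume \eqref{triple} and \eqref{paritypattern}. The following hold uniformly in $\tau$.
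\begin{enumerate}
\item[\rm a)] We have $\sum_{\zeta,\nu}|W_\tau(\zeta,\nu)|\ll q^4$. In particular $\cH^\eps\ll q^4$.
\item[\rm b)] There is a nonzero class modulo $q$ such that, whenever $c$ lies in this class, the outer terms contribute $O(q^3)$ to this sum for both values of $\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a nonzero inner term. Lemma \ref{res} gives $R_1(\zeta)R_2(\zeta_2)R_3(\zeta_3)\ll q^4$. By Lemma \ref{orders}, the root $z=\zeta_3^c\in U_m$ is not a pole of $\rho_m^\eps$. Hence $g_4^{\le\tau}(z)=O(1)$ by \eqref{down} and Lemma \ref{simple}. As $m\nu$ is an integer, \eqref{Iint} gives $I_\tau(z,m\nu)=O(1)$. Summing over $\zeta\in U_m$ and $\nu\in\frac1m\Z\setminus\{0\}$, we find that the inner terms contribute $O(q^4)$.

Now consider a nonzero outer term. Write $\zeta=\eta e(u/M)$ with $\eta\in U_m$ and $0<|u|<q/2$, and write $\nu=v/M$. Then $\zeta_3=\zeta_2^{\,j}e(mu/M)$. We apply Lemma \ref{res} to each of the three residues. First, $R_1(\zeta)\ll q^2/u^4$. If $|mu|<q/2$, then $R_3(\zeta_3)\ll u^2/q^3$ in view of Lemma \ref{orders}\,b). Otherwise $R_1(\zeta)\ll q^{-2}$ and $R_3(\zeta_3)\ll q/\langle mu\rangle^2$. In either case
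$$R_1(\zeta)R_3(\zeta_3)\ll\frac{K(u)}q,\qquad\text{where }K(u)=\frac1{u^2}+\frac1{\langle mu\rangle^2}.$$
Further, $R_2(\zeta_2)\ll q/(1+\langle cu+v\rangle^2)$. Since $\sum_i|\beta_i|\ll q$, the bound \eqref{Icrude} gives
$$\nu^{-2}I_\tau(\zeta_3^c,m\nu)\ll q|\nu|^{-3}\ll q^4|v|^{-3}.$$
The outer terms therefore contribute
$$\ll q^4\sum_{0<|u|<q/2}\ \sum_{v\ne0}\frac{K(u)}{|v|^3\,(1+\langle cu+v\rangle^2)}.$$
As $\sum_uK(u)\ll1$, the double sum is $O(1)$, which proves a). The double sum does not depend on $\eps$, $j$ or $\tau$, and it depends on $c$ only modulo $q$. Its average over the nonzero classes $c$ is $O(1/q)$, which proves b).
\end{proof}

\section{The proof of Theorem \ref{five}}
Let $\ell$ be a prime factor of $m$. Then $m/\ell$ is odd and at least $3$, and the three divisors $1,\ell,m$ of $m$ are distinct. Let $q\equiv1\pmod m$ be a large prime and put $M=mq$. The triple
$$(\sigma,j,c)=(m,\,q,\,q+1)$$
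satisfies \eqref{triple}, because $m$ is odd. We compare the parity products with
$$f=\Phi_q\Phi_r\Phi_s\Phi_{qrs}\,\Phi_{mqr}\Phi_{mqs}\Phi_{mrs}\,\Phi_{\ell qrs}.$$
Its pattern is given by $F_0=\Phi_q$, $F_1=F_2=\Phi_1\Phi_{mq}$ and $F_3=\Phi_q\Phi_m\Phi_{\ell q}$. By \eqref{basic},
\begin{align*}
g_1(x)&=\frac{\Phi_m(x)^3}{\Phi_1(x)^4\Phi_\ell(x)}\cdot\frac{\Phi_1(x^q)^2\Phi_\ell(x^q)}{\Phi_m(x^q)^2},\\
g_2(x)=g_3(x)&=\frac{\Phi_1(x)^2\Phi_\ell(x)}{\Phi_m(x)^2}\cdot\frac{\Phi_m(x^q)}{\Phi_1(x^q)\Phi_\ell(x^q)},\\
g_4(x)&=\Phi_m(x)\,(1+x^\ell+\dots+x^{\ell(q-1)}).
\end{align*}
We estimate the single term $W_\tau(\zeta,\nu)$ with
$$\zeta=e\Big(\frac1M\Big),\qquad\nu=\frac{m/\ell-2}M,\qquad\tau=\frac q{6m}.$$
Definition \ref{weights} and the congruence $q\equiv1\pmod m$ give
$$\zeta_2=e\Big(\frac1m+\frac{m/\ell-1}M\Big),\qquad\zeta_3=e\Big(\frac1\ell+\frac1q\Big),\qquad \zeta^q=e\Big(\frac1m\Big),\qquad\zeta_2^q=\zeta_3^q=e\Big(\frac1\ell\Big).$$

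The points $\zeta,\zeta_2,\zeta_3$ lie at distance $\asymp1/q$ from $1$, $e(1/m)$, $e(1/\ell)$, respectively. At these points the first fractions in $g_1,g_2,g_3$ therefore have absolute values $\asymp q^4$, $\asymp q^2$ and $\asymp q^{-1}$. The second fractions have poles there of orders $2$, $1$ and $1$, and each order contributes a factor $\asymp1/q$. Hence
$$|R_1(\zeta)|\asymp q^2,\qquad|R_2(\zeta_2)|\asymp q,\qquad|R_3(\zeta_3)|\asymp q^{-2}.$$

Put $z=\zeta_3^c=e(2/\ell+1/q)$ and $\lambda=m\nu=(m/\ell-2)/q$. For $0\le y\le\tau$ we have
$$g_4^{\le y}(z)\,e(\lambda y)=\Phi_m(z)\sum_{0\le i\le y/\ell}e\Big(\frac{i\ell}q+\lambda y\Big)+O(1).$$
Here $0\le i\ell/q+\lambda y\le m\tau/q=1/6$, so every summand has real part at least $1/2$. Also $\Phi_m(z)$ tends to $\Phi_m(e(2/\ell))\ne0$ as $q\to\infty$. Integrating over $y$ gives $|I_\tau(z,\lambda)|\gg q^2$.

Since $\nu^{-2}\asymp q^2$, it follows from \eqref{single} that the pattern of $f$ has
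$$\cH\gg q^2\cdot q\cdot q^{-2}\cdot q^2\cdot q^2=q^5.$$
On the other hand $\cH^\pm\ll q^4$ by Lemma \ref{upper}\,a). Now fix $q$ and let $r,s$ satisfy \eqref{rs} with $r$ sufficiently large. For $n=mqrs$, Theorem \ref{limit} gives $B(n)\ge H(f)\gg q^5r^2$ and $B^*(n)\ll q^4r^2$, with constants depending only on $m$. \qed

\section{The proof of Theorem \ref{four}}
If $m$ is prime, then the three distinct divisors used above are not available. We use Lemma \ref{upper}\,b) to make the outer terms negligible, and we evaluate the inner ones. They lead to the following functions.

\begin{definition}
For $k\in\{7,8\}$ put
$$T_k(\alpha,\theta)=\sum_{h\ge1}\frac{(2\sin\pi h\alpha)^4(2\cos\pi h\alpha)^k}{h^3}\sin2\pi h\theta,\qquad T_k^*(\alpha)=\max_\theta T_k(\alpha,\theta).$$
\end{definition}

The series obtained by differentiating once in either variable converge uniformly. So $T_k$ is continuously differentiable, and $T_k^*$ is continuous.

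\begin{lemma}\label{perturb}
There exist $\delta>0$ and a closed interval $J\subset(0,1)$ of positive length such that
$$T_7^*(\alpha)\ge(1+2\delta)\,T_8^*(\alpha)>0\qquad\text{for all }\alpha\in J.$$
\end{lemma}
\begin{proof}
At $\alpha=1/3$ the terms with $3\mid h$ vanish, and so do their derivatives. For the other terms we have $(2\sin(\pi h/3))^4=9$ and $2\cos(\pi h/3)=(-1)^{h-1}$. Hence, term by term,
\begin{equation}\label{third}
T_7\Big(\frac13,\frac12-\theta\Big)=T_8\Big(\frac13,\theta\Big)=9\sum_{h\ge1,\ 3\nmid h}\frac{\sin2\pi h\theta}{h^3}.
\end{equation}
Recall that $\sum_{h\ge1}h^{-2}\cos2\pi h\theta=\pi^2(\theta^2-\theta+\frac16)$ for $0\le\theta\le1$. It follows that the derivative of \eqref{third} with respect to $\theta$ is $18\pi^3$ times
$$\tfrac4{27}-\tfrac23\theta\ \text{ on }[0,\tfrac13],\qquad-\tfrac2{27}\ \text{ on }[\tfrac13,\tfrac23],\qquad\tfrac4{27}-\tfrac23(1-\theta)\ \text{ on }[\tfrac23,1].$$
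So \eqref{third} has a positive maximum $L$, attained modulo $1$ only at $\theta=2/9$.

Put $L_7=\partial_\alpha T_7(\frac13,\frac5{18})$ and $L_8=\partial_\alpha T_8(\frac13,\frac29)$. Let $\alpha=\frac13+x$ with $x\downarrow0$. Then
$$T_7^*(\alpha)\ge T_7(\alpha,\tfrac5{18})=L+(L_7+o(1))x.$$
If $\theta_\alpha$ maximizes $T_8(\alpha,\cdot)$, then $\theta_\alpha\to2/9$ modulo $1$ by uniqueness. The mean value theorem gives
$$T_8^*(\alpha)=T_8(\tfrac13,\theta_\alpha)+(L_8+o(1))x\le L+(L_8+o(1))x.$$
The additional factor $2\cos\pi h\alpha$ in $T_8$ has logarithmic derivative $-\pi h\tan\pi h\alpha$. Since \eqref{third} holds term by term, we obtain
$$L_7-L_8=9\pi\sum_{h\ge1,\ 3\nmid h}\frac{\tan(\pi h/3)\sin(4\pi h/9)}{h^2}\ge9\pi\sqrt3\Big(\sin\frac{4\pi}9-\sum_{h\ge2}\frac1{h^2}\Big)>0,$$
because $\sin(4\pi/9)>\sqrt3/2>\pi^2/6-1$. Thus $T_7^*(\alpha)>T_8^*(\alpha)>0$ for all $\alpha$ slightly larger than $1/3$. The lemma follows by continuity.
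\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $p$ be a large prime, and choose an integer $b$ with $\alpha=b/p\in J$. We work in the setting of Section \ref{parity} with $m=p$ and $M=pq$, and we require
$$2q\equiv1\pmod p,\qquad 2bc\equiv-1\pmod p.$$
The class of $c$ modulo $q$ is chosen as in Lemma \ref{upper}\,b). Then the outer terms of both parity products contribute $O_p(q^3)$. The class of $j$ modulo $p$ will be chosen in Step 3.

We have $P_M^+=\Phi_1\Phi_{pq}$, $P_M^-=\Phi_p\Phi_q$ and $\rho_M^\eps=(P_M^\eps)^2/(x^M-1)$. Hence
\begin{equation}\label{resformula}
\lim_{x\to z}(1-x/z)\rho_M(x)^\eps=-P_M^\eps(z)^2/M\qquad(z\in U_M).
\end{equation}
Note that $P_M^-(1)=M$. If $z$ has order $p$ and $w=z^q$, then $z=w^2$ and $\Phi_{pq}(z)=q/\Phi_q(z)$. Therefore
\begin{equation}\label{values}
\Phi_q(z)=\frac1{w+1},\qquad P_M^+(z)=q(z-1)(w+1)=q(w-1)(w+1)^2.
\end{equation}

\medskip\noindent\textbf{Step 1: the polynomial $P_n^+$.}
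In a nonzero inner term $\zeta$ has order $p$, and Lemma \ref{orders} gives $\zeta_2=\zeta_3=1$. The equation $\zeta^ce(\nu)=1$ shows that these terms are indexed by the integers $h$ with $p\nmid h$, where
$$\nu=h/p,\qquad\zeta=e(2h\alpha),\qquad w=\zeta^q=e(h\alpha).$$
Since $g_4=(x-1)\Phi_{pq}$, we have $g_4^{\le\tau}(1)=-a_{pq}(\lfloor\tau\rfloor)$. By \eqref{Iint}, \eqref{resformula} and \eqref{values},
\begin{equation}\label{Wplus}
W_\tau(\zeta,\nu)=-a_{pq}(\lfloor\tau\rfloor)\,p^2q^4\,(w-1)^4(w+1)^8\,\frac{e(h\tau)-1}{2\pi\mathrm ih^3}.
\end{equation}
The right-hand side vanishes if $p\mid h$, so we may sum over all $h\ne0$. We have
$$(w-1)^4(w+1)^k\,\zeta^{-\kappa}e(-\nu y)=(2\sin\pi h\alpha)^4(2\cos\pi h\alpha)^k\,e(h\theta),$$
where $\theta=(2+k/2-2\kappa)\alpha-y/p$ takes all real values as $y$ varies. Combining the terms $h$ and $-h$, we see that the inner part of $S$ equals
$$-a_{pq}(\lfloor\tau\rfloor)\,\frac{p^2q^4}\pi\,\big(T_8(\alpha,\theta+\tau)-T_8(\alpha,\theta)\big).$$
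The coefficients of $\Phi_{pq}$ lie in $\{-1,0,1\}$ (see \cite{LL}), we have $a_{pq}(0)=1$, and $T_8$ is odd in $\theta$. Hence
\begin{equation}\label{Hplus}
\cH^+=\frac2\pi p^2q^4\,T_8^*(\alpha)+O_p(q^3).
\end{equation}

\medskip\noindent\textbf{Step 2: the polynomial $\Phi_qP_n^+$.}
Its pattern arises from that of $P_n^+$ on multiplying $F_0$ by $\Phi_q$. This multiplies each $W_\tau(\zeta,\nu)$ by $\Phi_q(\zeta)$. In a nonzero outer term of $P_n^+$ the root $\zeta$ has order $q$, so these terms disappear. In the inner terms, \eqref{values} shows that the exponent $8$ in \eqref{Wplus} becomes $7$. For this pattern we therefore have
\begin{equation}\label{Hnew}
\cH=\frac2\pi p^2q^4\,T_7^*(\alpha).
\end{equation}

\medskip\noindent\textbf{Step 3: the polynomial $P_n^-$.}
In this step implied constants are absolute unless indicated otherwise. By Lemma \ref{orders}, a nonzero inner term has $\zeta=1$, $\nu=h/p$ with $p\nmid h$, $\zeta_2=e(h/p)$ and $\zeta_3=e(jh/p)$. By \eqref{resformula} and \eqref{values},
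$$R_1(1)=p^2q^2,\qquad\frac{R_2(\zeta_2)}{\nu^2}\ll\frac qp\cdot\frac{|e(h/p)-1|^2}{(h/p)^2}\ll\frac qp\min\Big\{1,\frac{p^2}{h^2}\Big\},\qquad R_3(\zeta_3)\ll\frac qp.$$
The coefficients of $g_4=\Phi_p\Phi_q$ form a nonnegative unimodal sequence with maximum $p$. Hence $|(1-z)g_4^{\le\tau}(z)|\le2p$ for $|z|=1$. Using \eqref{Iint}, we find that the inner terms contribute
$$\ll pq^4\sum_{p\nmid h}\frac{\min\{1,p^2/h^2\}}{|h|\,|1-e(cjh/p)|}.$$
The average of $|1-e(cjh/p)|^{-1}$ over the nonzero classes $j$ modulo $p$ is $O(\log p)$. So we can choose this class, independently of $q$, such that the last sum is $O(\log^2p)$. Then
\begin{equation}\label{Hminus}
\cH^-=O(pq^4\log^2p)+O_p(q^3).
\end{equation}

\medskip
The function $T_8^*$ is bounded below on $J$ by a positive constant. For large $p$ the first term in \eqref{Hminus} is therefore smaller than the main term in \eqref{Hplus}. Fix such a $p$, and let $q$ be a sufficiently large prime with $2q\equiv1\pmod p$. By Lemma \ref{perturb} and \eqref{Hplus}--\eqref{Hminus} we have
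$$\cH>(1+\delta)\max\{\cH^+,\cH^-\}.$$
Theorem \ref{limit} now gives $H(\Phi_qP_n^+)\ge(1+\delta)B^*(n)$ for $n=pqrs$, whenever $r,s$ satisfy \eqref{rs} and $r$ is sufficiently large.
\end{proof}

\subsection{On the restriction $t\ge4$}
Both proofs use the primes $r$ and $s$ of Theorem \ref{limit}, a third large prime $q$, and a cofactor $m>1$. They therefore do not decide whether $B(n)=B^*(n)$ for products of three primes, the case considered by Kaplan. We also do not know whether $B(n)/B^*(n)$ is bounded on products of four primes.

\end{document}
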